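\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\sE}{\mathsf E}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\newtheorem{introtheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The exact threshold for the Riccati equation]
{The exact solvability threshold for the operator Riccati equation
and a multi-gap $\tan 2\Theta$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 47A55, 47A62; Secondary 47A15, 47B15}
\keywords{Operator Riccati equation, interlacing spectra, spectral
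subspaces, $\tan2\Theta$ theorem}

\begin{abstract}
Let the spectra of self-adjoint operators $A$ and $C$ lie in closed
sets $\sigma$ and $\Sigma$ that are at a positive distance and may
alternate any number of times. For every such pair of sets we find
the largest number $b_*(\sigma,\Sigma)$ such that $\|B\|<b_*$
guarantees a bounded solution of $XA-CX+XBX=B^*$ whose graph is a
spectral subspace of the associated block operator matrix. This
number is the infimum of an explicit function of four band edges.
We also estimate the norm of the solution. The proof rests on an
extension of the Davis--Kahan $\tan2\Theta$ theorem to an arbitrary
number of gaps, which we obtain with a sharp constant.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about bounded solutions of the operator Riccati
equation
\begin{equation}\label{Ric}
XA-CX+XBX=B^*,
\end{equation}
which accompanies the block operator matrix
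\begin{equation}\label{H}
H=\begin{pmatrix}A&B\\B^*&C\end{pmatrix}
\quad\text{on}\quad\cH=\cH_A\oplus\cH_C.
\end{equation}
The entries $A$ and $C$ are self-adjoint and may both be unbounded,
while $B$ is bounded. A solution is a bounded operator
$X:\cH_A\to\cH_C$ that maps $\Dom(A)$ into $\Dom(C)$ and satisfies
\eqref{Ric} on $\Dom(A)$. We call $X$ a \emph{spectral solution} if
its graph $\{y\oplus Xy:y\in\cH_A\}$ is the spectral subspace of $H$
for some Borel set. These are the solutions that describe the
rotation of the spectral subspace $\cH_A$ of $A\oplus C$ under the
coupling $B$.

Suppose that $\spec(A)\subset\sigma$ and $\spec(C)\subset\Sigma$,
where $\sigma$ and $\Sigma$ are nonempty closed subsets of $\R$ with
\begin{equation}\label{sep}
d=\dist(\sigma,\Sigma)>0.
\end{equation}
The basic question is how large $\|B\|$ may be before the existence
of a spectral solution is lost. The answer depends on the mutual
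position of the two sets.

If $\sup\sigma<\inf\Sigma$, no restriction on $B$ is needed
\cite{DK,AL}. If $\sigma$ lies in one finite gap $\Delta$ of
$\Sigma$, Kostrykin, Makarov, and Motovilov \cite{KMM05} showed that
$\|B\|<\sqrt{d|\Delta|}$ suffices. The optimal bounds on $\|X\|$ in
that case were found in \cite{MS,AM}; see \cite{BM} for recent work
in other norms.

For sets that alternate more often, the published conditions known
to us have the form $\|B\|<cd$. The admissible constant was raised
from $1/\pi$ \cite{AMM} to $0.503$ \cite{KMM07}, $0.675$
\cite{MaS}, and $0.694$ \cite{S}, and the value $\sqrt3/2$ was
conjectured to be optimal \cite{KMM07,KMM05}. A condition of this
form, even with the optimal constant, records only the worst possible
pair of sets. For a given pair it can miss the true threshold by an
arbitrarily large factor.

Our \emph{first main result} gives the threshold for every pair of
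sets. Call an interval $(u,v)$ a \emph{separating gap} if it is
disjoint from $\sigma\cup\Sigma$ and has one endpoint in each of the
two sets. By \eqref{sep} a bounded interval meets only finitely many
separating gaps. We list them from left to right as $(u_j,v_j)$, where
$j$ runs over a finite or infinite set of consecutive integers. If $j$
is the first index we put $u_{j-1}=-\infty$, and if it is the last we
put $v_{j+1}=+\infty$.

Removing these gaps from $\R$ leaves closed intervals, which we call
\emph{bands}. A band may be a point or a half-line. The band to the
right of the $j$th gap is denoted by $\sS_j$, and the one to its left
by $\sS_{j-1}$. Each band meets exactly one of the sets $\sigma$ and
$\Sigma$, and the two types alternate. Define $b_j>0$ by
\begin{equation}\label{bj}
b_j^2=\frac{(v_j-u_j)(v_j-u_{j-1})(v_{j+1}-u_j)(v_{j+1}-u_{j-1})}
{(v_j+v_{j+1}-u_{j-1}-u_j)^2},
\end{equation}
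understood as a limit if $u_{j-1}$ or $v_{j+1}$ is infinite
($b_j=\infty$ if both are), and set
\begin{equation*}
b_*=b_*(\sigma,\Sigma)=\inf_j b_j.
\end{equation*}
Finally, let $s(b,L)$ be the nonnegative root of $s(s+L)=b^2$, with
$s(b,\infty)=0$, and put
\begin{equation}\label{Gj}
G_j=\bigl(u_j+s(b,u_j-u_{j-1}),\ v_j-s(b,v_{j+1}-v_j)\bigr).
\end{equation}

\begin{introtheorem}\label{thm1}
Let $\sigma$ and $\Sigma$ be nonempty closed sets satisfying
\eqref{sep}.

(i) Assume that $\spec(A)\subset\sigma$, $\spec(C)\subset\Sigma$, and
\begin{equation*}
b=\|B\|<b_*(\sigma,\Sigma).
\end{equation*}
Then the intervals $G_j$ belong to the resolvent set of $H$, and
\begin{equation}\label{delta}
\delta=\inf_j|G_j|\ge(1-b/b_*)\,d>0.
\end{equation}
Let $\omega$ be the union of those components of
$\R\setminus\bigcup_jG_j$ that meet $\sigma$. Then the spectral
subspace of $H$ for $\omega$ is the graph of a solution $X$ of
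\eqref{Ric}, and
\begin{equation}\label{Xest}
\|X\|\le\frac{\pi\|B\|}{\delta}.
\end{equation}

(ii) For every $b>b_*(\sigma,\Sigma)$ there are operators $A$, $B$,
$C$ with $\spec(A)=\sigma$, $\spec(C)=\Sigma$, and $\|B\|=b$ for which
\eqref{Ric} has no spectral solution.
\end{introtheorem}

Thus solvability, although it is a global property of the
configuration, is governed by a condition on four band edges at a
time. With one separating gap the theorem gives $b_*=\infty$. With
two it gives the threshold $\sqrt{d|\Delta|}$ of \cite{KMM05}. If all
bounded bands have length at least $\ell$, then
\begin{equation}\label{bands}
b_*\ge\tfrac12\sqrt{d(3d+2\ell)},
\end{equation}
with equality for periodic patterns of gaps of length $d$ and bands of
length $\ell$ (Remark \ref{rembands}). So for wide bands the coupling
may be far larger than $d$, even when there are infinitely many gaps.
The extreme case $\ell=0$ yields the conjectured constant $\sqrt3/2$.

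Our \emph{second main result} is the tool behind Theorem \ref{thm1}.
It needs no reference operator and no smallness condition. Its only
hypothesis concerns the action of $H$ on each block of an orthogonal
decomposition separately.

\begin{introtheorem}\label{thm2}
Let $H$ be a bounded self-adjoint operator, and let $P_1,\dots,P_m$,
$m\ge2$, be mutually orthogonal projections with sum $I$, some of
which may vanish. Consider intervals
\begin{equation*}
\Delta_1=(-\infty,\beta_1],\quad
\Delta_j=[\alpha_j,\beta_j]\ \ (1<j<m),\quad
\Delta_m=[\alpha_m,\infty)
\end{equation*}
with $\alpha_{j+1}-\beta_j\ge\delta>0$ for $1\le j<m$. Assume that
\begin{equation}\label{Temple}
\begin{gathered}
P_1(H-\beta_1)P_1\le0,\qquad P_m(\alpha_m-H)P_m\le0,\\
P_j(H-\alpha_j)(H-\beta_j)P_j\le0\quad(1<j<m).
\end{gathered}
\end{equation}
Then $\spec(H)\subset\bigcup_j\Delta_j$. Moreover, for any
$S\subset\{1,\dots,m\}$ the maximal angle $\theta=\arcsin\|P-Q\|$
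between the ranges of
\begin{equation*}
P=\sum_{j\in S}P_j\quad\text{and}\quad
Q=\sE_H\Bigl(\bigcup_{j\in S}\Delta_j\Bigr)
\end{equation*}
is less than $\pi/4$, and
\begin{equation}\label{tan2}
\tan2\theta\le\pi\,\frac{\|PHP^\perp\|}{\delta}.
\end{equation}
No constant smaller than $\pi$ works for all $m$.
\end{introtheorem}

For $m=2$ this is the Davis--Kahan $\tan2\Theta$ theorem \cite{DK},
in which the constant is $2$. The quadratic inequality in
\eqref{Temple} is the one underlying the Temple--Kato eigenvalue
enclosures \cite{K}.

In \cite{KMM05}, contractivity of $X$ is proved by passing from $H$ to
$(H-\gamma)^2$, whose diagonal blocks have subordinated spectra. We
borrow the idea of passing to a function of $H$. The argument then
has three steps.
\begin{itemize}
\item Under \eqref{Temple} we construct a rational function $F$ such
that $F(H)$ is negative on $\Ran P$ and positive on $\Ran P^\perp$.
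This gives $\theta\le\pi/4$.
\item Single bands of $\sigma$ and $\Sigma$ need not satisfy
\eqref{Temple}, and the angle in Theorem \ref{thm1} can exceed
$\pi/4$. But \emph{pairs} of adjacent bands do satisfy
\eqref{Temple} throughout the range $\|B\|<b_*$.
\item The bands can be paired in two ways. The reflection in $\cH_A$
is the product of the two corresponding reflections, and each factor
is rotated by less than $\pi/4$. The total rotation is therefore less
than $\pi/2$.
\end{itemize}

Section \ref{sec2} contains the facts we need about graph subspaces
and projections. Theorem \ref{thm2} is proved in Section \ref{sec3},
and the two parts of Theorem \ref{thm1} in Sections \ref{sec4} and
\ref{sec5}.

We write $\sE_T(\cdot)$ for the spectral measure of a self-adjoint
operator $T$, and $[S,T]=ST-TS$. All projections are orthogonal, and
$P^\perp=I-P$. A reflection is an operator of the form $2P-I$. The
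length of an interval $G$ is $|G|$.

\section{Graph subspaces and pairs of projections}\label{sec2}

We use two standard facts about projections $P$ and $Q$. The first is
the identity $\|P-Q\|=\max\{\|P^\perp Q\|,\|PQ^\perp\|\}$. The second
is that $\Ran Q$ is the graph of a bounded operator
$X:\Ran P\to\Ran P^\perp$ if and only if $\|P-Q\|<1$, and then
\begin{equation}\label{graph}
\|X\|=\tan\bigl(\arcsin\|P-Q\|\bigr);
\end{equation}
see \cite[Corollary 3.4]{KMM03}.

\begin{hypo}\label{hyp}
The operators $A$ and $C$ are self-adjoint in $\cH_A$ and $\cH_C$, and
$B:\cH_C\to\cH_A$ is bounded. The matrix \eqref{H} is written as
$H=H_0+V$, where $H_0=A\oplus C$ and $\Dom(H)=\Dom(H_0)$. The
projection onto $\cH_A$ is denoted by $P$.
\end{hypo}

Note that $\|V\|=\|B\|$. The next lemma is known (cf.\
\cite[Section 5]{AMM}). We include the proof to settle the question
of domains.

\begin{lem}\label{lemRic}
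Assume Hypothesis \ref{hyp}, and let $Q$ be a spectral projection of
$H$ with $\|P-Q\|<1$. Then the operator $X$ with graph $\Ran Q$ is a
solution of \eqref{Ric}.
\end{lem}

\begin{proof}
Put $T=PQ|_{\cH_A}$, so that $r=\|I-T\|<1$. The operator $T$ preserves
$\Dom(A)$, and on this domain $[A,T]=P[Q,V]$ is bounded by $2\|B\|$.
Hence for $y\in\Dom(A)$ and $n\ge1$,
\begin{equation*}
\|A(I-T)^ny\|\le r^n\|Ay\|+2nr^{n-1}\|B\|\,\|y\|.
\end{equation*}
Since $A$ is closed, $T^{-1}y=\sum_{n\ge0}(I-T)^ny$ belongs to
$\Dom(A)$. Therefore $y\oplus Xy=QT^{-1}y$ belongs to $\Dom(H)$. Its
image
\begin{equation*}
H(y\oplus Xy)=(Ay+BXy)\oplus(B^*y+CXy)
\end{equation*}
lies in the graph of $X$, and this is \eqref{Ric}.
\end{proof}

\begin{lem}\label{lem22}
Assume Hypothesis \ref{hyp} and $\|B\|\le b$. If $A\le a$ and
$C\le c$ for real numbers $a$ and $c$, then
\begin{equation*}
H\le\max\{a,c\}+s(b,|a-c|).
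\end{equation*}
If $A\ge a$ and $C\ge c$, then $H\ge\min\{a,c\}-s(b,|a-c|)$.
\end{lem}

\begin{proof}
In the first case
\begin{equation*}
\langle H(y\oplus x),y\oplus x\rangle
\le a\|y\|^2+2b\|y\|\,\|x\|+c\|x\|^2,
\end{equation*}
and the stated bound is the larger eigenvalue of
$\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. For the
second case apply this to $-H$.
\end{proof}

\begin{lem}\label{lemprod}
Let $J_0,J_1,K_0,K_1$ be reflections with
$\|J_e-K_e\|\le2\sin\vartheta$ for $e=0,1$, where
$0\le\vartheta<\pi/4$. Then
\begin{equation*}
\|J_0J_1-K_0K_1\|\le2\sin2\vartheta.
\end{equation*}
\end{lem}

\begin{proof}
Multiplying by $K_0$ on the left and by $J_1$ on the right gives
\begin{equation*}
\|J_0J_1-K_0K_1\|=\|K_0J_0-K_1J_1\|.
\end{equation*}
If $\|x\|=1$, then $\|K_eJ_ex-x\|\le2\sin\vartheta$. So the unit
vector $K_eJ_ex$ is within geodesic distance $2\vartheta$ of $x$ on
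the unit sphere. The geodesic distance between $K_0J_0x$ and
$K_1J_1x$ is then at most $4\vartheta<\pi$, and their distance in norm
is at most $2\sin2\vartheta$.
\end{proof}

\section{The multi-gap $\tan2\Theta$ theorem. Proof of Theorem
\ref{thm2}}\label{sec3}

We begin with a scalar inequality. It combines the Cauchy--Schwarz
inequality with its reverse for forms with one negative square, known
as Acz\'el's inequality.

\begin{lem}\label{lemA}
Let $q_1,\dots,q_n$ be nonzero real numbers and $\Phi=\sum_j1/q_j$.
Assume either that all $q_j$ are positive, or that exactly one is
negative and $\Phi<0$. Then for all complex $y_1,\dots,y_n$,
\begin{equation*}
\frac1\Phi\Bigl|\sum_jy_j\Bigr|^2\le\sum_jq_j|y_j|^2.
\end{equation*}
\end{lem}

\begin{proof}
Put $z_j=y_j-(q_j\Phi)^{-1}\sum_iy_i$. Then $\sum_jz_j=0$, and the
right-hand side minus the left-hand side equals $\sum_jq_j|z_j|^2$.
This settles the first case. If $q_k<0$ and $\Phi<0$, then
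$\sum_{j\ne k}1/q_j<1/|q_k|$, so
\begin{equation*}
|z_k|^2=\Bigl|\sum_{j\ne k}z_j\Bigr|^2
\le\Bigl(\sum_{j\ne k}\frac1{q_j}\Bigr)\sum_{j\ne k}q_j|z_j|^2
\le\frac1{|q_k|}\sum_{j\ne k}q_j|z_j|^2.
\end{equation*}
Again $\sum_jq_j|z_j|^2\ge0$.
\end{proof}

For $1<j<m$, the condition in \eqref{Temple} is equivalent to
\begin{equation}\label{Temple2}
\Bigl\|\Bigl(H-\frac{\alpha_j+\beta_j}2\Bigr)P_j\Bigr\|
\le\frac{\beta_j-\alpha_j}2.
\end{equation}
This form shows that \eqref{Temple} persists when the intervals are
enlarged. It also shows that if $\|H'-H\|\le\varepsilon$, then $H'$
satisfies \eqref{Temple} for the closed $\varepsilon$-neighborhoods of
the intervals.

The following statement is the core of the paper.

\begin{thm}\label{core}
Under the hypotheses of Theorem \ref{thm2} one has
$\spec(H)\subset\bigcup_j\Delta_j$ and $\|P-Q\|\le1/\sqrt2$.
\end{thm}

\begin{proof}
Choose any points $\lambda_j\in(\beta_j,\alpha_{j+1})$, $1\le j<m$, and
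put $\lambda_0=-\infty$, $\lambda_m=+\infty$. Define polynomials
\begin{gather*}
q_1(t)=t-\lambda_1,\qquad q_m(t)=\lambda_{m-1}-t,\\
q_j(t)=\frac{(t-\lambda_{j-1})(t-\lambda_j)}{\lambda_j-\lambda_{j-1}}
\quad(1<j<m).
\end{gather*}
On $(\lambda_{k-1},\lambda_k)$ the polynomial $q_k$ is negative and
all the others are positive. Partial fractions give the telescoping
identity
\begin{equation}\label{tele}
\sum_{j=1}^m\frac1{q_j(t)}=0.
\end{equation}
Since $\Delta_j$ lies in the open interval
$(\lambda_{j-1},\lambda_j)$, it follows from \eqref{Temple} and
\eqref{Temple2} that for some $c>0$
\begin{equation}\label{neg}
P_jq_j(H)P_j\le-cP_j,\qquad 1\le j\le m.
\end{equation}

Suppose that neither $S$ nor its complement is empty. Using
\eqref{tele}, set
\begin{equation*}
\Phi=\sum_{j\in S}\frac1{q_j}=-\sum_{j\notin S}\frac1{q_j},
\qquad F=\frac1\Phi.
\end{equation*}
The first expression shows that $\Phi>0$ on
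$(\lambda_{k-1},\lambda_k)$ for $k\notin S$. The second shows that
$\Phi<0$ there for $k\in S$. If exactly one of $j$, $j+1$ belongs to
$S$, then $\Phi$ has a pole at $\lambda_j$, so $F(\lambda_j)=0$.
Otherwise one of the two expressions shows that $\Phi(\lambda_j)$ is
finite and nonzero. Hence $F$ is continuous on $\R$.

By Lemma \ref{lemA}, the matrix
\begin{equation*}
\bigl(\delta_{jk}\,q_j(t)-F(t)\bigr)_{j,k\in S},
\end{equation*}
where $\delta_{jk}$ is the Kronecker symbol, is positive semidefinite
for every real $t$ other than the $\lambda_j$. By continuity it is so
for all $t$. By the spectral theorem, the operator matrix obtained on
substituting $H$ for $t$ is nonnegative. Apply it to the vector
$(P_jx)_{j\in S}$ with $x\in\Ran P$ and use \eqref{neg}:
\begin{equation*}
\langle F(H)x,x\rangle\le\sum_{j\in S}\langle q_j(H)P_jx,P_jx\rangle
\le-c\|x\|^2.
\end{equation*}
Replacing $S$ by its complement replaces $F$ by $-F$. Thus
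$\langle F(H)x,x\rangle\ge c\|x\|^2$ for $x\in\Ran P^\perp$. With
$T=F(H)$ and $J=I-2P$, the two inequalities say that
\begin{equation}\label{Lyap}
JT+TJ\ge2cI.
\end{equation}

In particular $\|Tx\|\ge c\|x\|$ for all $x$, so $F$ has no zeros on
$\spec(H)$. The choice $S=\{1,\dots,j\}$ gives
$\lambda_j\notin\spec(H)$. Since $\lambda_j$ was an arbitrary point of
$(\beta_j,\alpha_{j+1})$, the spectral inclusion follows. It also
gives $P=Q$ when $S$ or its complement is empty.

For any other $S$ we now have $Q=\sE_T((-\infty,0))$, and we finish
with the usual Lyapunov argument. By \eqref{Lyap} the function
\begin{equation*}
g(\tau)=\langle Je^{\tau T}x,e^{\tau T}x\rangle
\end{equation*}
is nondecreasing. If $x\in\Ran Q$, then $g(\tau)\to0$ as
$\tau\to+\infty$. So $g(0)\le0$, that is, $\|P^\perp x\|\le\|Px\|$. If
$x\in\Ran Q^\perp$, we let $\tau\to-\infty$ and obtain the opposite
inequality. Therefore both $\|P^\perp Q\|$ and $\|PQ^\perp\|$ are at
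most $1/\sqrt2$.
\end{proof}

To obtain \eqref{tan2} we apply Theorem \ref{core} to a copy of $H$
that has been rotated further away from $P$.

\begin{proof}[Proof of Theorem \ref{thm2}]
The spectral inclusion and the bound $\theta\le\pi/4$ are already
known, and we may assume $\theta>0$. Put
\begin{equation*}
w=\|PHP^\perp\|=\|[P,H]\|,\qquad Z=[Q,P],\qquad
H_\tau=e^{\tau Z}He^{-\tau Z}.
\end{equation*}
The operator $Z$ is skew-adjoint. Since $Q$ commutes with $H$, we have
$[Z,H]=[Q,[P,H]]$. Also $\|[Q,Y]\|\le\|Y\|$ for every bounded $Y$.
Hence $\|H_\tau-H\|\le\tau w$ for $\tau\ge0$.

If $\tau w<\delta/2$, then Theorem \ref{core} applies to $H_\tau$ and
the $\tau w$-neighborhoods of the intervals $\Delta_j$. As $H_\tau$ is
unitarily equivalent to $H$, it yields
\begin{equation}\label{rot}
\|P-e^{\tau Z}Qe^{-\tau Z}\|\le1/\sqrt2.
\end{equation}

Because $\|P-Q\|<1$, Halmos' theorem on two subspaces \cite{Ha} splits
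$\cH$ into a reducing subspace on which $P=Q$ and a space
$\mathcal K\oplus\mathcal K$ on which
\begin{equation*}
P=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad
Q=\begin{pmatrix}\cos^2\Theta&\cos\Theta\sin\Theta\\
\cos\Theta\sin\Theta&\sin^2\Theta\end{pmatrix}.
\end{equation*}
Here $\Theta\ge0$ and $\max\spec(\Theta)=\theta$. On the latter space
\begin{equation*}
Z=\frac12\begin{pmatrix}0&-\sin2\Theta\\ \sin2\Theta&0\end{pmatrix},
\end{equation*}
so conjugation by $e^{\tau Z}$ replaces $\Theta$ by
$\Theta+\frac\tau2\sin2\Theta$. Thus \eqref{rot} gives
$|\sin(\theta+\frac\tau2\sin2\theta)|\le1/\sqrt2$ whenever
$0\le\tau w<\delta/2$. By continuity in $\tau$ we conclude that $w>0$
and
\begin{equation*}
\frac{\delta}{2w}\sin2\theta\le\frac\pi2-2\theta
\le\frac\pi2\cos2\theta.
\end{equation*}
This proves $\theta<\pi/4$ and \eqref{tan2}.

For the optimality of $\pi$ we use the standard extremal example for
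the Sylvester equation (cf.\ \cite{Mc}). On $\mathbb C^m$ let
$H=\diag(1,\dots,m)+\varepsilon W$, where $W_{jk}=2/(\pi i(j-k))$ for
odd $j-k$ and $W_{jk}=0$ otherwise. This is a Toeplitz matrix with
symbol $\sign\sin t$, so $\|W\|\le1$. Let $P_j$ be the coordinate
projections and $S$ the set of even indices. Then \eqref{Temple} holds
with $\alpha_j=j-\varepsilon$ and $\beta_j=j+\varepsilon$. We have
$\delta=1-2\varepsilon$ and $w\le\varepsilon$. First order
perturbation theory gives $\theta=\varepsilon\|Y\|+O(\varepsilon^2)$,
where $Y$ has the entries $2/(\pi(j-k)^2)$ with $j$ even and $k$ odd.
Testing on constant vectors shows that
$\liminf_{m\to\infty}\|Y\|\ge\pi/2$. Letting $\varepsilon\to0$ and
then $m\to\infty$ rules out every constant smaller than $\pi$.
\end{proof}

\section{Solvability below the threshold. Proof of Theorem
\ref{thm1} (i)}\label{sec4}

First we explain the meaning of \eqref{bj}. Write
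\begin{equation*}
s_j^+(b)=s(b,u_j-u_{j-1}),\qquad s_j^-(b)=s(b,v_{j+1}-v_j).
\end{equation*}
These are the amounts removed from the two ends of the $j$th gap in
\eqref{Gj}. Shifts of this form occur in the spectral enclosures of
\cite{KMM05,KMM07}.

\begin{lem}\label{lemgap}
If $b<b_j$, then $|G_j|\ge(1-b/b_j)(v_j-u_j)$. If $b>b_j$, then
$s_j^+(b)+s_j^-(b)>v_j-u_j$.
\end{lem}

\begin{proof}
If $b_j=\infty$, both shifts vanish and there is nothing to prove. Let
$b_j<\infty$, and abbreviate $(u_{j-1},u_j,v_j,v_{j+1})$ to
$(u',u,v,v')$. We claim that
\begin{equation}\label{close}
s_j^+(b_j)+s_j^-(b_j)=v-u.
\end{equation}
If $v'=\infty$, then $b_j^2=(v-u)(v-u')$ and \eqref{close} is
immediate. The case $u'=-\infty$ is similar. Otherwise put
$N=v+v'-u-u'$ and $\lambda=(vv'-uu')/N$. Then
\begin{align*}
\lambda-u&=\frac{(v-u)(v'-u)}N,&
\lambda-u'&=\frac{(v-u')(v'-u')}N,\\
v-\lambda&=\frac{(v-u)(v-u')}N,&
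v'-\lambda&=\frac{(v'-u)(v'-u')}N.
\end{align*}
Hence $(\lambda-u)(\lambda-u')=(v-\lambda)(v'-\lambda)=b_j^2$. This
means that $s_j^+(b_j)=\lambda-u$ and $s_j^-(b_j)=v-\lambda$, which
proves \eqref{close}. Both assertions now follow because
\begin{equation*}
\frac{s(b,L)}b=\frac{2b}{L+\sqrt{L^2+4b^2}}
\end{equation*}
is nondecreasing in $b$.
\end{proof}

Since $v_j-u_j\ge d$, the lemma gives \eqref{delta}.

\begin{thm}\label{bdd}
Assume Hypothesis \ref{hyp} and the hypotheses of Theorem \ref{thm1}
(i), and let $A$ and $C$ be bounded. Then no $G_j$ meets $\spec(H)$,
and
\begin{equation}\label{PQ}
\|P-\sE_H(\omega)\|\le\sin\Bigl(\arctan\frac{\pi b}\delta\Bigr).
\end{equation}
\end{thm}

\begin{proof}
Choose $R$ so large that $[-R,R]$ contains $\spec(H_0)$ and $\spec(H)$
and meets at least one separating gap. Relabel the gaps so that those
meeting $[-R,R]$ have the indices $1,\dots,m$. Then
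$\spec(H_0)\subset\sS_0\cup\dots\cup\sS_m$.

Fix $e\in\{0,1\}$, and let $N_e$ be the set of $j\in\{1,\dots,m\}$ with
$j\equiv e\pmod2$. Suppose that $N_e$ is nonempty. We call the
components of $\R\setminus\bigcup_{j\in N_e}G_j$ \emph{windows}. They
are at distance at least $\delta$ from each other, and the projections
$\sE_{H_0}(\Delta)$ of the windows $\Delta$ add up to $I$. We claim
that these windows and projections satisfy \eqref{Temple}.

A bounded window has the form
\begin{equation*}
\Delta=[\alpha,\beta]=[v_j-s_j^-(b),\ u_{j+2}+s_{j+2}^+(b)].
\end{equation*}
It contains exactly two bands, namely $\sS_j=[v_j,u_{j+1}]$ and
$\sS_{j+1}=[v_{j+1},u_{j+2}]$. One of them meets $\sigma$ and the
other meets $\Sigma$. Let $\varphi$ and $\psi$ be the nearest point
maps of $\R$ onto the former and the latter, respectively, and put
\begin{equation*}
\widetilde H=\begin{pmatrix}\varphi(A)&B\\B^*&\psi(C)\end{pmatrix},
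\qquad\Pi=\sE_{H_0}(\Delta).
\end{equation*}
Then $\widetilde H\Pi=H\Pi$. One diagonal entry of $\widetilde H$ has
its spectrum in $\sS_j$ and the other in $\sS_{j+1}$. Lemma
\ref{lem22} therefore gives $\alpha\le\widetilde H\le\beta$.
Consequently
\begin{equation*}
\Pi(H-\alpha)(H-\beta)\Pi
=\Pi(\widetilde H-\alpha)(\widetilde H-\beta)\Pi\le0.
\end{equation*}

The leftmost window is $(-\infty,\beta]$, where
$\beta=u_j+s_j^+(b)$ and $j$ is $1$ or $2$. Let $\Pi$ be its
projection. If $j=1$, the range of $\Pi$ lies in $\cH_A$ or in
$\cH_C$. Then $\Pi V\Pi=0$, and $\Pi(H-\beta)\Pi\le0$ because
$u_1\le\beta$. If $j=2$, the compression of $H$ to $\Ran\Pi$ is a
block matrix whose diagonal entries are bounded above by $u_1$ and
$u_2$. The same inequality then follows from Lemma \ref{lem22}. The
rightmost window is treated in the same way, and the claim is proved.

Applying Theorem \ref{thm2} for both parities, we see that
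$G_1,\dots,G_m$ are free of $\spec(H)$. The remaining $G_j$ lie
outside $[-R,R]$.

Now choose points $\lambda_j\in G_j$ and define
\begin{equation*}
k_e(t)=\prod_{j\in N_e}\sign(t-\lambda_j),\qquad
J_e=k_e(H_0),\qquad K_e=k_e(H),
\end{equation*}
where an empty product equals $1$. If $N_e$ is nonempty, let $S$ be
the set of windows on which $k_e=1$. Then $J_e$ and $K_e$ are the
reflections associated with the two projections in Theorem
\ref{thm2}. The projection $P_e=(I+J_e)/2$ commutes with $H_0$, so
\begin{equation*}
\|P_eHP_e^\perp\|=\|P_eVP_e^\perp\|\le b.
\end{equation*}
Hence \eqref{tan2} gives
\begin{equation*}
\|J_e-K_e\|\le2\sin\vartheta,\qquad
\vartheta=\frac12\arctan\frac{\pi b}\delta.
\end{equation*}
This inequality is trivially true if $N_e$ is empty.

The product $k_0k_1$ changes sign across each of $G_1,\dots,G_m$, and
the types of the bands alternate. So on
$[-R,R]\setminus\bigcup_jG_j$ it takes one sign on $\omega$ and the
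opposite sign elsewhere. Since $\sE_{H_0}(\omega)=P$, we obtain
\begin{equation*}
J_0J_1=\pm(2P-I),\qquad K_0K_1=\pm(2\sE_H(\omega)-I),
\end{equation*}
with the same sign in both formulas. Lemma \ref{lemprod} now yields
\eqref{PQ}.
\end{proof}

The estimate \eqref{PQ} does not involve $\|A\|$, $\|C\|$, or the
number of gaps, so it extends to unbounded entries.

\begin{proof}[Proof of Theorem \ref{thm1} (i)]
Fix points $a\in\sigma$ and $c\in\Sigma$, and define
\begin{align*}
A_n&=A\,\sE_A([-n,n])+a\,\sE_A(\R\setminus[-n,n]),\\
C_n&=C\,\sE_C([-n,n])+c\,\sE_C(\R\setminus[-n,n]).
\end{align*}
These operators are bounded and have their spectra in $\sigma$ and
$\Sigma$. So Theorem \ref{bdd} applies to $H_n=(A_n\oplus C_n)+V$,
with the same $G_j$, $\omega$, and $\delta$ for all $n$.

The resolvents of $A_n\oplus C_n$ converge strongly to those of $H_0$.
The Neumann series at points $z$ with $|\operatorname{Im}z|>b$ shows
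that $H_n\to H$ in the strong resolvent sense. Under such convergence,
an open interval free of all the sets $\spec(H_n)$ is free of
$\spec(H)$, and $f(H_n)\to f(H)$ strongly for every bounded continuous
$f$ \cite[Theorems VIII.20 and VIII.24]{RS}. Thus the $G_j$ lie in the
resolvent set of $H$.

Take $f=1$ on $\omega$, $f=0$ on the rest of
$\R\setminus\bigcup_jG_j$, and $f$ linear on each $G_j$. Then
$\sE_{H_n}(\omega)\to\sE_H(\omega)$ strongly, so \eqref{PQ} holds for
$H$. By \eqref{graph}, $\Ran\sE_H(\omega)$ is the graph of an operator
$X$ that satisfies \eqref{Xest}. By Lemma \ref{lemRic}, $X$ solves
\eqref{Ric}.
\end{proof}

\begin{rem}\label{rembands}
Suppose that all bounded bands have length at least $\ell$. Then
$u_j-u_{j-1}$ and $v_{j+1}-v_j$ are at least $d+\ell$. Both shifts are
therefore at most $d/2$ when $b^2\le\frac d2(\frac{3d}2+\ell)$. By
Lemma \ref{lemgap} this proves \eqref{bands}. Formula \eqref{bj} gives
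equality as soon as three consecutive gaps have length $d$ and the two
bands between them have length $\ell$.
\end{rem}

\section{Sharpness of the threshold. Proof of Theorem \ref{thm1} (ii)}
\label{sec5}

It is easy to close a gap once $\|B\|>b_*$. That alone does not
exclude spectral solutions, since a different Borel set might still
have a graph as its spectral subspace. To rule out all Borel sets at
once we use a two-parameter family of $3\times3$ matrices.

Let $u'<u<v$ and $b>0$. For $t$ in the quarter disk
\begin{equation*}
D=\{t=(t_1,t_2):t_1,t_2>0,\ t_1^2+t_2^2<b^2\}
\end{equation*}
put
\begin{equation}\label{ht}
h(t)=\begin{pmatrix}u&t_1&t_2\\t_1&u'&0\\t_2&0&v\end{pmatrix},
\qquad p=\diag(1,0,0).
\end{equation}

\begin{lem}\label{lem3}
Suppose that a Borel set $\omega$ and a number $\kappa<1$ satisfy
$\|p-\sE_{h(t)}(\omega)\|\le\kappa$ for almost every $t\in D$. Put
$s=s(b,u-u')$. Then $u+s\le v$, and $\omega$ contains almost every
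point of $(u,u+s)$.
\end{lem}

\begin{proof}
The characteristic polynomial of $h(t)$ is
\begin{equation*}
(\mu-u)(\mu-u')(\mu-v)-t_1^2(\mu-v)-t_2^2(\mu-u').
\end{equation*}
It takes the value $t_1^2(v-u')>0$ at $u'$ and the value
$-t_2^2(v-u')<0$ at $v$. Its roots are therefore simple and satisfy
\begin{equation*}
\mu_1<u'<\mu_2<v<\mu_3,\qquad\mu_1+\mu_2+\mu_3=u'+u+v.
\end{equation*}
They depend smoothly on $t$, and the two values just computed recover
$t$ smoothly from the roots. So $t\mapsto(\mu_1,\mu_2,\mu_3)$ is a
diffeomorphism of $D$ onto a connected open subset $D'$ of the plane
$\mu_1+\mu_2+\mu_3=u'+u+v$. In particular, each $M_i=\mu_i(D)$ is an
open interval.

Let $\chi$ be the indicator function of $\omega$. Projections at
distance less than $1$ have the same rank. Hence
\begin{equation*}
\chi(\mu_1)+\chi(\mu_2)+\chi(\mu_3)=1\quad\text{a.e. on }D'.
\end{equation*}
Use $\mu_1,\mu_2$ as coordinates on $D'$ and apply
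$\partial^2/\partial\mu_1\partial\mu_2$ in the sense of distributions.
This gives $\chi''=0$ on $M_3$. Since $\chi$ takes only the values $0$
and $1$, it is constant a.e.\ on $M_3$. The other two choices of
coordinates give the same conclusion for $M_1$ and $M_2$.

Thus there is one index $i$ such that $\chi=1$ a.e.\ on $M_i$ and
$\sE_{h(t)}(\omega)$ equals the eigenprojection $e_i(t)$ of $\mu_i(t)$
for almost every $t$. By continuity,
\begin{equation}\label{ei}
\|p-e_i(t)\|\le\kappa\quad\text{for all }t\in D.
\end{equation}
As $t\to0$ we have $e_2(t)\to p$ and $\mu_2(t)\to u$. Hence $i=2$.

Fix $t_1\in(0,b)$, write $s_1=s(t_1,u-u')$, and let $t_2\to0$. The
limiting matrix has the eigenvalues $u'-s_1$, $u+s_1$, and $v$. If
$u+s_1>v$, then $e_2(t)\to\diag(0,0,1)$, contrary to \eqref{ei}.
Therefore $u+s_1\le v$, and $\mu_2(t)\to u+s_1$. Letting $t_1\to b$,
we obtain $u+s\le v$ and $M_2\supset(u,u+s)$.
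\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (ii)]
It suffices to construct $H$ so that
\begin{equation}\label{goal}
\|P-\sE_H(\omega)\|=1\quad\text{for every Borel set }\omega.
\end{equation}
This property is unaffected by interchanging the roles of $A$ and $C$
or by replacing $H$ with $-H$. It also survives the addition of
uncoupled direct summands to $A$ and $C$. So we only need to arrange
the inclusions $\spec(A)\subset\sigma$ and $\spec(C)\subset\Sigma$.

Choose $j$ with $b_j<b$, and abbreviate $(u_{j-1},u_j,v_j,v_{j+1})$ to
$(u',u,v,v')$. At least one of $u'$, $v'$ is finite. By the symmetries
just noted we may assume that $u'$ is finite and that $u\in\sigma$.
Then $u',v\in\Sigma$, and $v'\in\sigma$ if $v'$ is finite. By Lemma
\ref{lemgap},
\begin{equation}\label{over}
u+s_j^+(b)>v-s_j^-(b).
\end{equation}

Let $H'$ be the operator of multiplication by the matrix \eqref{ht} in
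$L^2(D;\mathbb C^3)$. Assign the first component to $\cH_A$ and the
other two to $\cH_C$. The diagonal entries of $H'$ have the spectra
$\{u\}$ and $\{u',v\}$, and its coupling has norm $b$. The projection
$\sE_{H'}(\omega)$ acts as multiplication by $\sE_{h(t)}(\omega)$.

If $v'=\infty$, take $H=H'$. In this case \eqref{over} reads
$u+s_j^+(b)>v$, and Lemma \ref{lem3} gives \eqref{goal}.

If $v'$ is finite, take $H=H'\oplus H''$, where $H''$ is
multiplication by
\begin{equation*}
\begin{pmatrix}v&-t_1&-t_2\\-t_1&v'&0\\-t_2&0&u\end{pmatrix}
\end{equation*}
in a second copy of $L^2(D;\mathbb C^3)$. This time the first
component is assigned to $\cH_C$ and the other two to $\cH_A$. Again
$\|B\|=b$.

Suppose that $\|P-\sE_H(\omega)\|<1$ for some $\omega$. Lemma
\ref{lem3}, applied to $H'$, shows that $u+s_j^+(b)\le v$ and that
almost every point of $(u,u+s_j^+(b))$ belongs to $\omega$. The
operator $-H''$ is of the form \eqref{ht} for the triple $-v'<-v<-u$.
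Applying the lemma to it and to the set $-(\R\setminus\omega)$, we see
that $v-s_j^-(b)\ge u$ and that almost every point of
$(v-s_j^-(b),v)$ lies outside $\omega$. By \eqref{over} these two
intervals overlap. This contradiction proves \eqref{goal}.
\end{proof}

\begin{rem}
Part (ii) excludes all spectral solutions. It does not exclude
solutions whose graphs reduce $H$ without being spectral subspaces. We
also make no assertion about the borderline case $\|B\|=b_*$, and we do
not claim that the norm bound \eqref{Xest} is optimal.
\end{rem}

\end{document}
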